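\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Path transformations for additive functionals]{Path transformations for additive functionals of one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular one-dimensional transient diffusion and $A$ a positive continuous additive functional of $X$. For every $a>0$ the process $X$ conditioned on $[A_\infty=a]$ is constructed as a weak solution of a stochastic differential equation (SDE), with no regularity assumption on the Revuz measure of $A$. This settles a problem left open by \c{C}etin, who treated a single local time. Uniqueness in law holds except when $A$ is a multiple of one local time and the scale function is bounded. For coefficients of Sobolev type the solution is strong if the Revuz measure has a locally square integrable density, and the exponent $2$ cannot be lowered. Moreover, the SDE for a killed Brownian motion conditioned on the sum of two local times has no strong solution.
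\end{abstract}
\maketitle

\section{Introduction}

Conditioning a Markov process on a null event is classically done by an $h$-transform. This describes the conditioned process up to the moment when the condition is met, but not how the paths pass through that moment. For bridges of fixed length the matter is well understood \cite{FPY,CUB,CD}.

\c{C}etin \cite{Cetin} considered a transient diffusion $X$ conditioned on $[L^y_\infty=a]$, where $L^y$ is the local time at $y$. His Theorem 5.1 gives a weakly unique SDE for the conditioned process. Its solution is a recurrent diffusion until the local time reaches $a$, and then a Bessel-type motion on a randomly chosen side of $y$. Motivated by models of insider trading, he proposed the same problem for a general positive continuous additive functional (PCAF)
\begin{equation}\label{e:A}
A_t=\int L^z_t\,\mu(dz),
\end{equation}
and left it open.

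In this paper we solve this problem for every $\mu$. We then ask whether the conditioned process can be built from a given Brownian motion, as an insider would have to do. The contributions are as follows.
\begin{itemize}
\item \emph{An SDE for every PCAF and every $a>0$} (Theorem \ref{t:main}). The conditional laws are weakly continuous in $a$. The drift is absolutely integrable through the time at which $A$ reaches $a$, and has no local time term even if $\mu$ has atoms. Uniqueness in law holds without extra randomisation, except for a point mass $\mu$ and a bounded scale function. In that case we recover the randomisation of \cite{Cetin}.
\item \emph{Strong solutions for perpetual integral functionals} (Theorem \ref{t:strong}). Under mild conditions on the coefficients, pathwise uniqueness holds whenever $\mu$ has a density in $L^2_{loc}$.
\item \emph{Sharpness} (Theorem \ref{t:nostrong}). For killed Brownian motion and each $p<2$, there is a density in $L^p$ for which no strong solution exists. If $\mu$ has an atom, a strong solution exists if and only if $\mu$ is a point mass.
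\end{itemize}

The form of the drift is the one predicted by the $h$-transform recipe and by initial enlargement of filtrations \cite{Baudoin}. It is known for exponential functionals of Brownian motion \cite{MY}. Mazzolo and Monthus \cite{MM1,MM2} computed it for one and two local times, including their sum. Conditioning on the entire local time field leads to a process of a different nature \cite{WY}. Our analysis of the law of $A_\infty$ uses the classical link between generalised diffusions and complete Bernstein functions \cite{KW,Yamazato}, and we include the proofs that we need. The additional ingredients are a one-sided bound on the drift and an argument that passes from almost every $a$ to every $a$.

SDEs with additive noise and no strong solution go back to Tsirelson \cite{Tsirelson}. Markovian examples in dimension at least two were recently built by Hess-Childs and Rowan \cite{HCR} and by Luo and Zhao \cite{LZ}. As in \cite{HCR}, we show that arbitrarily small perturbations grow to a macroscopic size. Here the drift is dictated by the conditioning, and the instability comes from the roughness of local time in the space variable. The difference of two solutions resembles the second order equation for which Gomez et al.\ \cite{GLMNS} proved non-uniqueness. We do not treat signed or vector-valued functionals, and we do not claim a criterion for strong solvability that covers every $\mu$.

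The paper is organised as follows. Section \ref{s:prelim} introduces the SDE and a two-step plan for solving it. Sections \ref{s:step1} and \ref{s:step2} carry out the two steps. The main results are in Section \ref{s:main} and examples in Section \ref{s:ex}. The non-existence of strong solutions is proved in the Appendix.

\section{Preliminaries and the plan of the conditioning}\label{s:prelim}

Let $-\infty\le l<r\le\infty$, and let $\sigma>0$ and $b$ be measurable functions on $(l,r)$ with $(1+|b|)/\sigma^2$ locally integrable. Then $dX=\sigma(X)dB+b(X)dt$, $X_0=x$, has a unique weak solution up to the exit time $\zeta$ from $(l,r)$ \cite[Theorem 5.5.15]{KS}. We absorb it at $\zeta$. Its law $P^x$ is a measure on $C([0,\infty),[l,r])$, which carries the locally uniform topology. We write $s$ for the scale function, $T_z$ for hitting times, $L^z$ for semimartingale local times, and $X^S$ for the path stopped at $S$. Every PCAF that is finite before $\zeta$ has the form \eqref{e:A} for a Radon measure $\mu$ on $(l,r)$ \cite[Chapter II]{BS}. It is kept constant after $\zeta$.

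\begin{assumption}\label{a:X}
$X$ is transient, that is, $s(l)$ or $s(r)$ is finite. Moreover, $\mu\neq0$ and $P^x(A_\infty<\infty)>0$.
\end{assumption}

This is in force throughout. The conditions on $A$ are necessary for the problem to make sense. We call $e\in\{l,r\}$ \emph{admissible} if $P^x(A_\infty<\infty,X_\infty=e)>0$. This property does not depend on $x$, and it forces $s(e)$ to be finite. Set
\[
c_l=\inf\supp\mu,\qquad c_r=\sup\supp\mu,\qquad \tau_v=\zeta\wedge\inf\{t:A_t\ge v\}.
\]
Proposition \ref{p:dens} will show that, for admissible $e$,
\[
P^x(A_\infty\in dv,\,X_\infty=e)=f_e(x,v)\,dv,\qquad 0<v<\infty,
\]
with $f_e$ positive and regular. Let $f$ be the sum of the $f_e$ over admissible $e$. For $v>0$ put
\[
\kappa=\frac{\partial_x^+f}{f},\qquad \kappa_e=\frac{\partial^+_xf_e}{f_e},
\]
where $\partial_x^\pm$ are the one-sided derivatives. For $v\le0$ put $\kappa(x,v)=s'(x)/(s(x)-s(c_e))$ if $x$ lies strictly between $c_e$ and an admissible $e$, and $\kappa(x,v)=0$ otherwise. Our SDE is
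\begin{equation}\label{e:sde}
X_t=x+\int_0^t\sigma(X_u)dB_u+\int_0^t\big\{b(X_u)+\sigma^2(X_u)\kappa(X_u,a-A_u)\big\}du,\quad t<\zeta.
\end{equation}
Here $A$ is given by \eqref{e:A} with the local times of the solution itself, and the drift integral is required to converge absolutely on $[t<\zeta]$.

The map $X\mapsto s(X)$ turns \eqref{e:sde} into the same equation for $s(X)$, with $\mu$ replaced by the image of $\mu(dz)/s'(z)$ under $s$. \emph{In Sections \ref{s:step1} and \ref{s:step2}, and in all proofs, we therefore assume $s(x)=x$ and $b=0$.} Admissible endpoints are then finite.

Let $R$ be a three-dimensional Bessel process started at $0$. The \emph{Bessel-type motion from $c$ to $e$} is $c\pm R$, with the sign of $e-c$, stopped at $e$ and time-changed by the inverse of $\int_0^\cdot\sigma^{-2}(c\pm R_u)du$. It solves
\begin{equation}\label{e:bes}
dX=\sigma(X)dB+\frac{\sigma^2(X)}{X-c}dt
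\end{equation}
and never returns to $c$. We shall use two standard facts.
\begin{enumerate}
\item[(F1)] If $z\in\supp\mu$, then $P^z$-a.s.\ $A_t>0$ for all $t>0$. This holds because $L^z_t>0$ and local times are jointly continuous.
\item[(F2)] Given that $X$ visits $c$, the path after the last visit is independent of the path before it. It converges to $e$ with probability $P^c(X_\infty=e)$, and given this it is the Bessel-type motion from $c$ to $e$ (see \cite{Williams} and \cite[Theorem 5.2]{Cetin}).
\end{enumerate}

The plan has two steps, as in \cite{Cetin}. In Step 1 we change the measure up to $\tau_v$ for each $v<a$. In Step 2 we show that the path arrives at $c_l$ or $c_r$ at time $\tau_a$, and we attach a Bessel-type motion there.

\section{The law of the terminal value and Step 1}\label{s:step1}

A \emph{complete Bernstein function} (CBF) is a function of the form
\[
\phi(\lambda)=k+d\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+t}\,\pi(dt),\qquad k,d\ge0,\quad \int\frac{\pi(dt)}{1+t}<\infty .
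\]
Equivalently, $\phi\ge0$ on $(0,\infty)$ and $\phi$ extends analytically to $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}\phi\ge0$ in the upper half-plane. The class is closed under finite mixtures, convergent integrals, pointwise limits, and $\phi\mapsto\lambda/\phi$ for $\phi\neq0$ \cite[Chapters 6 and 7]{SSV}. In the sector $|\arg\lambda|\le3\pi/4$ we have $|\lambda+t|\ge c(|\lambda|+t)$ for $t \geq 0$. Hence, in this sector,
\begin{equation}\label{e:sector}
|\phi(\lambda)|\le C\phi(|\lambda|),\qquad \operatorname{Re}\phi(\lambda)\ge-C(\operatorname{Re}\lambda)^-\,\frac{\phi(|\lambda|)}{|\lambda|}.
\end{equation}
Let $\Gamma$ be the upward contour formed by the rays $1+te^{\pm3\pi i/4}$, $t\ge0$.

\begin{lemma}\label{l:inv}
Let $\phi$ be a CBF with $\phi(\lambda)=o(\lambda)$ as $\lambda\to\infty$. The sub-probability measure $\nu$ on $[0,\infty)$ with Laplace transform $e^{-\phi}$ has, on $(0,\infty)$, the real analytic density
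\[
p(v)=\frac1{2\pi i}\int_\Gamma e^{\lambda v-\phi(\lambda)}d\lambda .
\]
If $\phi$ is not constant, then $p>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{e:sector} the integrand decays exponentially on $\Gamma$, also for $v$ in a complex neighbourhood of a positive number. So $p$ is analytic. Convolve $\nu$ with the gamma law whose transform is $(1+\lambda/n)^{-2}$. The inversion integral over $\operatorname{Re}\lambda=1$ then converges absolutely. The second bound in \eqref{e:sector} allows us to move the contour to $\Gamma$. Letting $n\to\infty$ gives the formula.

If $\phi$ is not constant, $\nu$ is infinitely divisible with L\'evy density $j(t)=\int ye^{-ty}\pi(dy)>0$. Differentiating the Laplace transform and using Fatou's lemma gives $vp(v)\ge\int_0^vtj(t)p(v-t)dt$ for every $v>0$. The right side is positive, since $p$ is nonnegative, analytic and not identically zero.
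\end{proof}

\begin{proposition}\label{p:dens}
Let $e$ be admissible.
\begin{enumerate}
\item The density $f_e$ exists, and is continuous and strictly positive on $(l,r)\times(0,\infty)$. The functions $f_e$ and $\partial_x^\pm f_e$ are real analytic in $v$.
\item On compact subsets of $(l,r)\times(0,\infty)$, each of $\kappa$, $\partial_v\kappa$ and $\kappa_e$ is bounded, and its increment between $(x,v)$ and $(y,v)$, $x<y$, is at most $C\{y-x+\mu((x,y])\}$ in absolute value.
\item $\kappa_r(x,v)\ge-1/(r-x)$ if $e=r$, and $\kappa_l(x,v)\le1/(x-l)$ if $e=l$.
\item $f_e(x,v)\le C(1+|e-x|)$ for all $x$, locally uniformly in $v>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry take $e=r$. For $\lambda>0$ let $u_\lambda(x)=E^x[e^{-\lambda A_\infty};X_\infty=r]>0$. For $x<y$,
\[
u_\lambda(x)=E^x[e^{-\lambda A_{T_y}};T_y<\zeta]\,u_\lambda(y).
\]
The expectation tends to $u_\lambda(x)$ as $y\uparrow r$. Hence $u_\lambda(r-)=1$.

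Fix $l'>l$, and let $\varphi$ solve $\varphi''=2\lambda\varphi\mu$ on $(l',r)$ with $\varphi(l')=0$ and $\varphi'(l'+)=1$. It is entire in $\lambda$. By the It\^o--Tanaka formula $e^{-\lambda A}\varphi(X)$ is a local martingale up to $T_{l'}$. Thus $\varphi(x)/\varphi(y)\uparrow u_\lambda(x)/u_\lambda(y)$ as $l'\downarrow l$. Passing to the limit in the integral form of the equation gives
\begin{equation}\label{e:ode}
u_\lambda''=2\lambda u_\lambda\,\mu,
\end{equation}
together with the convergence of the one-sided logarithmic derivatives. For complex $\lambda$,
\[
\varphi'(x+)\overline{\varphi(x)}=\int_{l'}^x|\varphi'|^2dz+2\lambda\int_{(l',x]}|\varphi|^2d\mu ,
\]
and likewise at $x-$. So $\varphi(x)\ne0$ for $\lambda\notin(-\infty,0]$, and $\varphi'(x\pm)/\varphi(x)$ is a CBF. Therefore
\[
\psi_x^\pm(\lambda)=\frac{u_\lambda'(x\pm)}{u_\lambda(x)}\quad\text{and}\quad \phi_x(\lambda)=-\log u_\lambda(x)=\int_x^r\psi^+_z(\lambda)dz
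\]
are CBFs.

Equation \eqref{e:ode} reads $d\psi_z^+=2\lambda\mu(dz)-(\psi^+_z)^2dz$. Hence $\int_x^y(\psi_z^+)^2dz=O(\lambda)$ for $y<r$, and $\phi_x(\lambda)\le O(\sqrt\lambda)+\lambda\phi_y(1)$ for $\lambda\ge1$. Since $\phi_y(1)\to0$ as $y\uparrow r$, we get $\phi_x(\lambda)=o(\lambda)$. By (F1), $\phi_x$ is not constant. Lemma \ref{l:inv} gives
\begin{equation}\label{e:contour}
f_r(x,v)=\frac1{2\pi i}\int_\Gamma e^{\lambda v}u_\lambda(x)d\lambda>0 .
\end{equation}
By \eqref{e:sector}, on $\Gamma$ we have $|u_\lambda(x)|\le e^{C\phi_y(|\lambda|)}$ for $x\ge y$, and $|\psi_x^\pm(\lambda)|\le C|\lambda|\psi^\pm_x(1)$. Also, \eqref{e:ode} persists by analytic continuation. We may thus differentiate under the integral and obtain
\[
\partial_x^+f_r(y,v)-\partial_x^+f_r(x,v)=2\int_{(x,y]}\partial_vf_r(z,v)\mu(dz),
\]
together with the same identity for the $v$-derivatives. This proves (1) and (2).

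For (3) consider $\chi^\pm_\lambda(x)=u_\lambda(x)+(r-x)u_\lambda'(x\pm)$ for $\lambda>0$. Since $u_\lambda$ is convex and increasing, $u_\lambda\le\chi_\lambda^\pm\le1$, so $\chi^\pm_\lambda(r-)=1$. Moreover, $d\chi_\lambda^+(z)=2\lambda(r-z)u_\lambda(z)\mu(dz)$. The chain rule for functions of bounded variation yields
\begin{equation}\label{e:chi}
-\log\chi^+_\lambda(x)=\int_{(x,r)}\int_0^1\frac{2\lambda(r-z)}{1+(r-z)\{t\psi_z^+(\lambda)+(1-t)\psi_z^-(\lambda)\}}\,dt\,\mu(dz).
\end{equation}
The same formula holds for $\chi^-$ with $[x,r)$ in place of $(x,r)$. The integrand is a CBF. So $-\log\chi^\pm_\lambda(x)$ is a CBF, and it is at most $\phi_x(\lambda)=o(\lambda)$. By Lemma \ref{l:inv}, $\chi_\lambda^\pm(x)$ is the Laplace transform of a positive measure whose density on $(0,\infty)$ is $f_r+(r-x)\partial_x^\pm f_r$. This proves (3).

Finally, fix $y$. For $x\ge y$, (4) follows from \eqref{e:contour}. For $x\le y$ it holds because $f_r(x,v)/(r-x)$ is nondecreasing in $x$, by (3).
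\end{proof}

The next lemma provides the change of measure for Step 1.

\begin{lemma}\label{l:mart}
For admissible $e$ and all $0<v<a$, the process
\[
N_t=f_e(X_{t\wedge\tau_v},a-A_{t\wedge\tau_v})\chf_{[t\wedge\tau_v<\zeta]}
\]
is a uniformly integrable $P^x$-martingale, and $dN=N\kappa_e(X,a-A)dX$ before $\tau_v$.
\end{lemma}

\begin{proof}
The strong Markov property gives
\[
f_e(x,a)=E^x[f_e(X_{\tau_v},a-v);\tau_v<\zeta]
\]
for almost every $a>v$. Since $|e-X|$ is a nonnegative local martingale, Proposition \ref{p:dens}(4) shows that the right side is continuous in $a$. So the identity holds for all $x$ and all $a>v$. The Markov property now gives the first claim.

For $e=r$, \eqref{e:ode} implies $d(e^{-\lambda A}u_\lambda(X))=e^{-\lambda A}u'_\lambda(X+)dX$. Multiply by $e^{\lambda a}$ and integrate over $\Gamma$. The stochastic Fubini theorem applies as long as $A\le v$ and $X$ stays in a compact set. This gives the second claim.
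\end{proof}

\section{The last visit to the support and Step 2}\label{s:step2}

\begin{definition}\label{d:bridge}
Let $e$ be admissible. A law $Q$ is an \emph{$(x,a,e)$-bridge} if the following hold.
\begin{enumerate}
\item[(i)] For each $v<a$, the restriction of $Q$ to $\sigma(X^{\tau_v})$ has density $f_e(X_{\tau_v},a-v)\chf_{[\tau_v<\zeta]}/f_e(x,a)$ with respect to $P^x$.
\item[(ii)] If $c_e=e$, then $Q$-a.s.\ $\tau_a=\zeta$ and $X_\infty=e$. If $c_e\ne e$, then $Q$-a.s.\ $\tau_a<\zeta$, $X_{\tau_a}=c_e$ and $\int_0^{\tau_a}\sigma^2(X_t)dt<\infty$. In the latter case $X_{\tau_a+\cdot}$ is independent of $X^{\tau_a}$ and is the Bessel-type motion from $c_e$ to $e$.
\end{enumerate}
\end{definition}

Since $\tau_v\uparrow\tau_a$ as $v\uparrow a$, there is at most one such law. Disintegration produces it for almost every $a$. The following lemma will remove the exceptional set.

\begin{lemma}\label{l:ac}
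The measure $P^x(\tau_v<\zeta,X_{\tau_v}\in dz)\,dv$ is absolutely continuous with respect to $\mu(dz)\,dv$.
\end{lemma}

\begin{proof}
By a change of variables, the mass of a Borel set $\mathcal N$ is
\[
\int\mu(dz)\,E^x\int_0^\zeta\chf_{\mathcal N}(z,A_t)\,dL^z_t .
\]
If $\mathcal N$ is null for $\mu(dz)dv$, its section at $z$ is Lebesgue-null for $\mu$-a.e.\ $z$. Fix such a $z$. If $z$ is an atom of $\mu$, the inner integral vanishes because $\mu(\{z\})dL^z\le dA$.

For $\mu$-a.e.\ other $z$, the support of $\mu$ has a point strictly between $x$ and $z$. Then $A_{T_z}>0$ on $[T_z<\zeta]$ by (F1). Proposition \ref{p:dens}, applied to the diffusion killed at $z$, shows that $A_{T_z}$ has a density on this event. The strong Markov property at $T_z$ and Fubini's theorem show that the expectation is zero.
\end{proof}

\begin{proposition}\label{p:bridge}
For every admissible $e$, every $x$ and every $a>0$ there is an $(x,a,e)$-bridge $P^{x,a}_e$. The map $a\mapsto P_e^{x,a}$ is weakly continuous, and is a version of $P^x(\,\cdot\,|A_\infty=a,X_\infty=e)$.
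\end{proposition}

\begin{proof}
Let $\Pi^{x,a}$ be a jointly measurable version of these conditional laws, carried by paths that start at $x$. We first check that, for fixed $x$, $\Pi^{x,a}$ is a bridge for almost every $a$. Property (i) follows from the strong Markov property for rational $v$, and then from Lemma \ref{l:mart} for all $v$.

For (ii), work on $[0<A_\infty<\infty,X_\infty=e]$ and let $G=\inf\{t:A_t=A_\infty\}$. By (F1), $A$ increases immediately after the first visit to a given point of $\supp\mu$ that follows a given rational time. Hence $G=\zeta$ if $c_e=e$, and $G$ is the last visit to $c_e$ otherwise. In the latter case $A_\infty$ is a function of $X^G$, so (F2) gives (ii).

Now fix an arbitrary pair $(x,a)$. The set of $(z,a')$ for which $\Pi^{z,a'}$ is not a bridge is measurable, and its $z$-sections are null. By Lemma \ref{l:ac}, for almost every $v\in(0,a)$ the law $\Pi^{X_{\tau_v},a-v}$ is a bridge $P^x$-a.s.\ on $[\tau_v<\zeta]$. For such $v$, run $X$ up to $\tau_v$ with the law in (i), which is a probability by Lemma \ref{l:mart}. Then continue it with $\Pi^{X_{\tau_v},a-v}$. The resulting law inherits (ii). It satisfies (i) at levels above $v$ by the strong Markov property, and at levels below $v$ by Lemma \ref{l:mart}. So it is the required bridge.

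For continuity, fix $a_0>0$ and a bounded continuous functional $F$. Write $\oplus$ for concatenation at $\tau_v$. The construction gives the same law for almost every $v$. Averaging, we obtain for $a>a_0/2$
\begin{multline*}
f_e(x,a)E_e^{x,a}[F]=\frac2{a_0}\int_0^{a_0/2}dv\\
\times E^x\Big[f_e(X_{\tau_v},a-v)\int F(X^{\tau_v}\oplus\omega)\,\Pi^{X_{\tau_v},a-v}(d\omega);\ \tau_v<\zeta\Big].
\end{multline*}
Translation is continuous in measure for measurable maps with values in a separable metric space. Thus, as $a\to a_0$, $\Pi^{z,a-v}\to\Pi^{z,a_0-v}$ in the weak topology, locally in $\mu(dz)dv$-measure. By Lemma \ref{l:ac} this convergence also holds in measure for the joint law of $(X_{\tau_v},v)$. Proposition \ref{p:dens}(4) and dominated convergence complete the proof.
\end{proof}

\section{Main results and their proofs}\label{s:main}

Summing over admissible $e$, define
\[
P^{x,a}=\sum_e\frac{f_e(x,a)}{f(x,a)}\,P_e^{x,a}.
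\]

\begin{theorem}\label{t:main}
Let Assumption \ref{a:X} hold. For every $x\in(l,r)$ and every $a>0$ we have the following.
\begin{enumerate}
\item $P^{x,a}(A_\infty=a)=1$, and $(P^{x,a})_{a>0}$ is the unique weakly continuous version of $P^x(\,\cdot\,|A_\infty=a)$. In particular, $P^x(\,\cdot\,|\,|A_\infty-a|<\eps)\to P^{x,a}$ weakly as $\eps\downarrow0$.
\item $P^{x,a}$ is the law of a weak solution of \eqref{e:sde}.
\item Uniqueness in law holds for \eqref{e:sde}, unless $\supp\mu$ is a single point $y$ and both $s(l)$ and $s(r)$ are finite.
\item In this exceptional case uniqueness in law fails. Every solution stays on one side of $y$ after $\tau_a$. A solution has law $P^{x,a}$ if and only if this side is independent of $X^{\tau_a}$ and is the upper one with probability $P^y(X_\infty=r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{p:bridge} and the continuity and positivity of $f$. Note that $A$ is constant after $\tau_a$ by (ii).

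\emph{Existence.} Let $K\ni x$ be an open interval with compact closure in $(l,r)$. Let $S$ be the first time at which $X$ leaves $K$ or $\int_0^\cdot\sigma^2(X_t)dt$ reaches $n$. By Definition \ref{d:bridge}, $S\uparrow\zeta$ under each bridge as $K\uparrow(l,r)$ and $n\to\infty$. Below, $\sigma$, $\kappa$ and $\kappa_e$ are evaluated along $(X_t,a-A_t)$.

Let $v<a$. By Lemma \ref{l:mart} and Girsanov's theorem, $X-\int\sigma^2\kappa_e\,dt$ stopped at $S\wedge\tau_v$ is a $P_e^{x,a}$-martingale. Proposition \ref{p:dens}(3) gives $|\kappa_r|\le\kappa_r+2/(r-X)$. Therefore
\begin{align*}
E_r^{x,a}\int_0^{S\wedge\tau_v}\sigma^2|\kappa_r|\,dt&\le E_r^{x,a}[X_{S\wedge\tau_v}-x]+\frac{2n}{\operatorname{dist}(K,r)}\\
&\le|K|+\frac{2n}{\operatorname{dist}(K,r)},
\end{align*}
and symmetrically for $l$. The bound does not depend on $v$. Up to $\tau_v$, the density process of $P^{x,a}$ is $f(X,a-A)/f(x,a)$. Since $f|\kappa|\le\sum_ef_e|\kappa_e|$, we obtain
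\[
E^{x,a}\int_0^{S\wedge\tau_a}\sigma^2|\kappa|\,dt\le\sum_e\frac{f_e(x,a)}{f(x,a)}E_e^{x,a}\int_0^{S\wedge\tau_a}\sigma^2|\kappa_e|\,dt<\infty .
\]
Thus, under $P^{x,a}$, the process $M=X-x-\int\sigma^2\kappa\,dt$ is well defined and continuous through $\tau_a$ on $[\tau_a<\zeta]$. Stopped at $S\wedge\tau_v$, it is a martingale with bracket $\int\sigma^2dt\le n$. Letting $v\uparrow a$, the same is true when it is stopped at $S\wedge\tau_a$. After $\tau_a$, by (ii) and \eqref{e:bes}, $M$ is the martingale part of a Bessel-type motion. Hence $B=\int\sigma^{-1}dM$, continued independently after $\zeta$, is a Brownian motion, and \eqref{e:sde} holds.

\emph{Uniqueness up to $\tau_a$.} For any solution the function $\kappa$ is bounded along the path up to $S\wedge\tau_v\wedge n$. Girsanov's theorem and the well-posedness of the original SDE determine the law of the path stopped at that time. Under $P^{x,a}$ this time equals $\tau_v$ for all large $K$ and $n$, so the same is true for any solution. Hence $X^{\tau_v}$, and then $X^{\tau_a}$, has the same law as under $P^{x,a}$. In particular, on $[\tau_a<\zeta]$ we have $X_{\tau_a}=c_e$ for an admissible $e$.

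\emph{Uniqueness after $\tau_a$.} Suppose that we are not in the exceptional case and that, say, $e=r$. Then $\kappa(\cdot,0)$ vanishes on some interval $(c',c_r]$. Until $X$ hits $c'$, the process $Z=X_{\tau_a+\cdot}-c_r$ satisfies
\[
dZ=dM+\chf_{[Z>0]}Z^{-1}d\langle M\rangle
\]
for a continuous local martingale $M$. The drift integral equals $\int_0^\infty z^{-1}L^z_t(Z)dz$ and is finite. By right-continuity in $z$, $L^0(Z)=0$. Tanaka's formula then shows that $Z^-$ is a nonnegative local martingale started at $0$. So $Z\ge0$, and
\begin{equation}\label{e:besq}
Z^2=2\int Z\,dM+3\langle M\rangle .
\end{equation}
In the clock $\langle M\rangle$, this is the pathwise unique equation for the squared three-dimensional Bessel process. So in that clock $Z$ is a Bessel process $R$, independent of the past at $\tau_a$. The original time is recovered as $\int\sigma^{-2}(c_r+R_u)du$, which is finite before $R$ hits $r-c_r$. Hence $X_{\tau_a+\cdot}$ is an independent Bessel-type motion from $c_r$ to $r$. This proves (3).

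In the exceptional case, \eqref{e:besq} holds directly for $Z=X_{\tau_a+\cdot}-y$. So $Z$ never returns to $0$, and its sign is known at time $\tau_a$ by right-continuity of the filtration. Given the past and the sign, $X_{\tau_a+\cdot}$ is a Bessel-type motion. By (F2), $f_e=P^y(X_\infty=e)f$. Hence $P^{x,a}_l$ and $P_r^{x,a}$ agree up to $\tau_a$, and both solve \eqref{e:sde}. This proves (4).
\end{proof}

Integrating over $a$ extends the path decomposition of \cite[Theorem 5.2]{Cetin}.

\begin{corollary}
Suppose $P^x(0<A_\infty<\infty)=1$. Draw $(a,e)$ with density $f_e(x,a)$. Run \eqref{e:sde}, with $\kappa_e$ in place of $\kappa$, until $\tau_a$. If $c_e\neq e$, attach an independent Bessel-type motion from $c_e$ to $e$. The resulting process has law $P^x$.
\end{corollary}

We turn to strong solutions, that is, solutions adapted to the augmented filtration of $B$. The next proof combines Zvonkin's transformation \cite{Zvonkin}, the maximal function estimate of \cite{CDL}, and a local time argument going back to Le Gall \cite{LeGall}.

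\begin{theorem}\label{t:strong}
In addition to Assumption \ref{a:X}, suppose that $\sigma$ is locally absolutely continuous, that $\mu(dz)=\varrho(z)dz$, and that $\sigma',b,\varrho\in L^2_{loc}(l,r)$. Then, for every $x$ and $a>0$, pathwise uniqueness holds for \eqref{e:sde} and its solution is strong.
\end{theorem}

\begin{proof}
The hypotheses are preserved by the passage to natural scale. Let $X$ and $X'$ be solutions driven by the same $B$, with functionals $A$ and $A'$. Let $\Phi''=2\varrho$, $Z=\Phi(X)-A$ and $Z'=\Phi(X')-A'$. Then $dZ=\Phi'(X)dX$, and likewise for $Z'$.

Stop when $X$ or $X'$ leaves a compact interval $K$, or when $A$ or $A'$ reaches $v<a$. Let $m$ be a large constant times the sum of $1$ and the Hardy--Littlewood maximal function of $(|\sigma'|+\varrho)\chf_K$. Then $m\in L^2(K)$. By the occupation times formula,
\[
\Lambda_t=\int_0^t\{m(X_u)+m(X'_u)\}^2du<\infty .
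\]
Put $U=|X-X'|^2+|Z-Z'|^2$, so that $|A-A'|\le C\sqrt U$. By Proposition \ref{p:dens}(2), the drift and diffusion coefficients of $(X,Z)$ and $(X',Z')$ differ by at most $\{m(X)+m(X')\}\sqrt U$. For large $C$, It\^o's formula shows that $e^{-C\Lambda}U$ is a nonnegative local supermartingale started at $0$. So $X=X'$ up to $\tau_a$.

After $\tau_a$, both processes solve \eqref{e:bes} on the same side of $c_e$, say the upper one. Locally,
\[
\int\chf_{[X>X']}\frac{d\langle X-X'\rangle}{(X-X')^2}\le\int\{m(X)+m(X')\}^2dt<\infty .
\]
So $L^0(X-X')=0$, and $X\vee X'$ is also a solution. By uniqueness in law it has the same law as $X$ and as $X'$, whence $X=X'$. The Yamada--Watanabe theorem (see \cite{Kurtz}) shows that the solution is strong.
\end{proof}

\begin{theorem}\label{t:nostrong}
Let $X$ be a Brownian motion on $(-\infty,r)$, killed at $r<\infty$, and let Assumption \ref{a:X} hold. Suppose that one of the following is true:
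\begin{enumerate}
\item[(a)] $\mu$ has an atom at some point $y$, and $\supp\mu\neq\{y\}$;
\item[(b)] $\mu(dz)=|z-y|^{\theta-1}dz$ near some point $y$, where $0<\theta<1/2$.
\end{enumerate}
Then, for every $x$ and $a>0$, equation \eqref{e:sde} has a unique weak solution but no strong solution.
\end{theorem}

The proof is in the Appendix. The density in (b) is locally in $L^p$ for $p<1/(1-\theta)$. So the condition $\varrho\in L^2_{loc}$ in Theorem \ref{t:strong} cannot be replaced by $\varrho\in L^p_{loc}$ for any $p<2$.

\section{Examples}\label{s:ex}

\subsection{A single local time}
If $\mu=\delta_y$, then $f(x,v)=P^x(T_y<\zeta)\gamma e^{-\gamma v}$ for a constant $\gamma$. For $v>0$ the drift $\kappa$ does not depend on $v$, and it is the drift of the recurrent transform in \cite{Cetin}. Thus Theorem \ref{t:main} recovers the SDE of \cite[Theorem 5.1]{Cetin} and its identification with the conditioned process.

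For Brownian motion on $(-\infty,r)$ this drift is $-\chf_{[x\ge y]}/(r-x)$, which is locally bounded. Pathwise uniqueness holds up to $\tau_a$ by \cite{Zvonkin}, and after $\tau_a$ by the last paragraph of the proof of Theorem \ref{t:strong}. Together with Theorem \ref{t:nostrong}, this shows that when $\mu$ has an atom, a strong solution exists if and only if $\mu$ is a point mass.

\subsection{An exponential functional}
Let $X_t=x+B_t+\nu t$ with $\nu>0$, and $A_t=\int_0^te^{-2X_u}du$. By Dufresne's identity \cite{Dufresne}, $f(x,v)$ is proportional to $e^{-2\nu x}v^{-\nu-1}\exp(-e^{-2x}/(2v))$. Equation \eqref{e:sde} becomes
\[
dX_t=dB_t+\Big(\frac{e^{-2X_t}}{a-A_t}-\nu\Big)dt,
\]
in agreement with \cite{MY}. Here $c_r=r$, so no Bessel-type motion is attached.

\subsection{The sum of two local times}
Let $X$ be a Brownian motion killed at $1$, and $A=L^{-1}+L^0$. Solving \eqref{e:ode} gives
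\[
u_\lambda(x)=\frac{1+2\lambda(x+1)}{1+6\lambda+4\lambda^2},\qquad -1\le x\le0 .
\]
Put $j(v)=\frac12\{\sqrt5\coth(\sqrt5v/4)-3\}$. For $v>0$,
\[
\kappa(x,v)=\frac{j(v)}{1+(x+1)j(v)}\chf_{[-1\le x<0]}-\frac1{1-x}\chf_{[x\ge0]},
\]
while $\kappa(x,0)=\chf_{[x>0]}/x$. This SDE is weakly well posed and has no strong solution.

\appendix
\section{Proof of Theorem \ref{t:nostrong}}

Weak existence and uniqueness follow from Theorem \ref{t:main}. Translate so that $y=0$. Put $\theta=0$ in case (a), and in both cases let $q=(1-2\theta)/5\in(0,1/5]$.

A strong solution would depend continuously, in probability, on small shifts of $B$. We shall construct such shifts for which the $q$-th power of the distance between the two solutions grows, in mean, at least as fast as the local time at $0$. This will be a contradiction.

\subsection{The drift depends on the functional}
We claim that at least one of the functions $v\mapsto\kappa(0\pm,v)$ is not constant. We use the notation of the proof of Proposition \ref{p:dens}. Since $u_\lambda$ is bounded and convex, $u_\lambda'(-\infty)=0$. So \eqref{e:ode} gives
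\[
\psi_0^-(\lambda)=2\lambda\int_{(-\infty,0)}E^z[e^{-\lambda A_{T_0}}]\mu(dz),\qquad \psi_0^+=\psi_0^-+2\lambda\mu(\{0\}).
\]
By (F1) and dominated convergence, $\psi_0^-(\lambda)=o(\lambda)$ as $\lambda\to\infty$.

If $\supp\mu$ contains a point $z\in(0,r)$, choose the sign $+$. By convexity and (F1), $\chi_\lambda^+(0)\le(1+r/z)u_\lambda(z)\to0$ as $\lambda\to\infty$. Otherwise we are in case (a) with $\mu((-\infty,0))>0$, and we choose the sign $-$. Then $\chi^+_\lambda(0)=1$ by \eqref{e:chi}, so $\chi^-_\lambda(0)=(1+r\psi_0^-)/(1+r\psi_0^+)\to0$.

With the chosen sign, $\psi_0^\pm>0$, and the measures with transforms $\chi^\pm_\lambda(0)$ and $u_\lambda(0)$ have no atom at $0$. If $\kappa(0\pm,\cdot)$ were constant, their densities would be proportional, and $\psi_0^\pm$ would be constant. But $u_\lambda(0)\to1$ as $\lambda\downarrow0$, while $\chi^\pm_\lambda(0)\le1$. The constant would therefore be $0$, which is impossible. This proves the claim.

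We write the rest of the proof for the sign $-$. For the sign $+$, reflect the interval $(-w,Hw)$ used below. Choose a compact interval $I'\subset(0,a)$ with nonempty interior on which $\partial_v\kappa(0-,\cdot)$ does not vanish. Let $I$ be a nondegenerate compact interval in the interior of $I'$, and set
\[
S_0=\inf\{t:X_t=0,\ a-A_t\in I\}.
\]
Then $P^{x,a}(S_0<\infty)>0$. Indeed, let the unconditioned process go to a point $z\neq0$ of $\supp\mu$ and then to $0$. By Proposition \ref{p:dens}, applied to hitting times, the first increment of $A$ is arbitrarily small with positive probability, and the second has a strictly positive density. Now apply Definition \ref{d:bridge}(i). From here on we work on $[S_0<\infty]$.

\subsection{Two elementary estimates}
Fix a small $r_0>0$, and let $\mu_0$ be the restriction of $\mu$ to $[-r_0,r_0]$. Let $\Phi''=2\mu_0$, with $\Phi'$ right-continuous, and put $g_\eta(z)=\mu_0([z-\eta,z+\eta])$. For fixed $K$, as $w\to0$ and $\eta/w\to0$,
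\begin{equation}\label{e:g}
\int g_\eta\,dz\le C\eta,\quad \int g_\eta^2\,dz\le C\eta^{1+2\theta},\quad \int_{|z|\le Kw}|z|\,g_{K\eta}^2\,dz=o(w\eta^{1+2\theta}).
\end{equation}
The first bound is Fubini's theorem. The second follows from the boundedness of $g_\eta$ in case (a), and from $g_\eta(z)\le C\eta(\eta+|z|)^{\theta-1}$ in case (b). For the third, the second bound handles the region $|z|\le\sqrt{\eta w}$. Over the remaining region the integral of $g_{K\eta}^2$ is at most $2K\eta\,\mu(0<|z|\le2Kw)^2$ in case (a), and $C_K\eta^2(\eta w)^{\theta-1/2}$ in case (b). Both are $o(\eta^{1+2\theta})$.

Next let $\xi$ be the hitting time of $1$ by a standard Brownian motion. It has the law of $N^{-2}$, with $N$ standard normal. We claim that
\begin{equation}\label{e:stable}
E|1+t\xi|^q\ge1+c\min(1,|t|)^{1/2},\qquad t\in\mathbb R .
\end{equation}
Let $G=\log|1+t\xi|$. Clearly $EG\ge0$ if $t\ge0$. If $t=-p^2$, then
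\[
EG=2E\log|N-p|-2E\log|N|\ge0,
\]
because $|N-p|$ stochastically dominates $|N|$. Now use $e^{qG}\ge1+qG+c\chf_{[G\ge1]}$ and $P(G\ge1)\ge P(|t|\xi\ge4)\ge c\min(1,|t|)^{1/2}$.

\subsection{The perturbation}
Suppose there is a strong solution. Then $(X,A)=F(B)$ for a measurable non-anticipating map $F$. Let $(\cG_t)$ be the augmented filtration of $B$. Let $h$ be adapted and absolutely continuous, with
\[
h=0\text{ on }[0,S_0],\qquad 0\le h\le8\eps,\qquad|\dot h|\le1,\qquad\dot h=0\text{ after }S_0+1 .
\]
By Girsanov's theorem, $(X',A')=F(B+h)$ solves \eqref{e:sde} with $B+h$ in place of $B$. Moreover, $P(B+h\in\cdot)\le2P(B\in\cdot)^{1/2}$. By Lusin's theorem, $F$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to one. Hence, for any choice of such $h$,
\begin{equation}\label{e:lusin}
\delta:=X'-X\to0,\qquad D:=A'-A\to0\qquad\text{as }\eps\to0,
\end{equation}
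locally uniformly in probability.

We now choose $h$. The constants $H\ge1$, $\alpha\in(0,1)$ and a small $\rho>0$ will be fixed later, in this order and independently of $\eps\in(0,\rho)$. Let $\Xi$ be the first time after $S_0$ at which one of $t-S_0$, $|X|$, $A-A_{S_0}$, $|\delta|$, $|D|$ reaches $\rho$. We define $h$ and zeros $S_0<S_1<\cdots$ of $X$ inductively, which is legitimate because $F$ is non-anticipating. Suppose $S_n<\Xi$, and put $\eta=|\delta_{S_n}|$.
\begin{itemize}
\item If $\eta<\eps$, put $w=\sqrt\eps$ and $T=S_n+8\eps$. On $[S_n,T]$ move $h$ at unit speed from its current value, which is $0$ or $8\eps$, to the other one.
\item If $\eta\ge\eps$, keep $h$ constant. Define $w,m>0$ by
\begin{equation}\label{e:scales}
m=|D_{S_n}|+(w\eta^{1+2\theta})^{1/2},\qquad mw^2=\alpha\eta ,
\end{equation}
and let $T$ be the first exit time of $X$ from $(-w,Hw)$ after $S_n$.
\end{itemize}
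In both cases $S_{n+1}\le\infty$ is the first zero of $X$ after $T$, and $h$ is constant on $[T,S_{n+1}]$. We stop at the first index $n^*$ with $S_{n^*}\ge\Xi$, and keep $h$ constant thereafter. Since $w\ge\sqrt{\alpha\eps}$ and $X$ is continuous, $n^*$ is finite. Put
\[
V_n=(|\delta_{S_n}|\wedge1)^q\chf_{[S_n\le S_0+1]}.
\]

\begin{lemma}\label{l:step}
The constants $H,\alpha,\rho$ and $c,C>0$ can be chosen independently of $n$ and $\eps$ so that, on $[S_n<\Xi]$,
\begin{gather*}
E[V_{n+1}\,|\,\cG_{S_n}]\ge V_n+c(\eta\vee\eps)^q,\\
E[L^0_{S_{n+1}\wedge\Xi}-L^0_{S_n}\,|\,\cG_{S_n}]\le C(\eta\vee\eps)^q ,
\end{gather*}
where $L^0$ is the local time of $X$.
\end{lemma}

Granting the lemma, we sum over $n<n^*$ and obtain
\[
E[V_{n^*};S_0<\infty]\ge\frac cC\,E[L^0_\Xi-L^0_{S_0};S_0<\infty].
\]
Let $\eps\to0$. By \eqref{e:lusin} the left side tends to $0$. Also by \eqref{e:lusin}, with probability tending to one $\Xi$ is the first time after $S_0$ at which $t-S_0$, $|X|$ or $A-A_{S_0}$ reaches $\rho$. This time exceeds $S_0$ and does not depend on $\eps$. So the right side has a positive lower limit. This contradiction proves the theorem.

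\subsection{Proof of Lemma \ref{l:step}}
Condition on $\cG_{S_n}$ and shift time so that $S_n=0$. All asymptotic notation refers to $\rho\to0$ with $H$ and $\alpha$ fixed, uniformly in $\eps$ and in the past. If $\eta\ge\eps$, then \eqref{e:scales} gives $w^{5/2}\le\eta^{1/2-\theta}$, and hence
\[
w\le\eta^q,\qquad m=o(1),\qquad\eta=o(w^2),\qquad\eta=o(m).
\]
Thus $w\le(\eta\vee\eps)^q$ in both cases.

The drift of $X$ is bounded before $\Xi$. It\^o's formula gives $E[T\wedge\Xi]\le Cw^2$, and Tanaka's formula then gives $EL^0_{T\wedge\Xi}\le Cw$. Since $L^0$ is constant on $[T,S_{n+1}]$, the second inequality follows.

We turn to the first inequality. The drifts of $X$ and $X'$ are bounded while $(X,a-A)$ and $(X',a-A')$ stay in $[-r_0,r_0]\times I'$. By Tanaka's formula, during the time interval $[0,w]$ both pairs move by $o_P(1)$, so they stay in this box with probability $1-o(1)$. By Girsanov's theorem, at a cost $o(1)$ in total variation we may assume that $X$ is a Brownian motion. After time $w$, or after an exit from the box, we continue $X$ as a Brownian motion and freeze $\delta$. As $S_{n+1}=O_P(w^2)$, this affects the step only with probability $o(1)$. We shall ultimately apply this reduction to a bounded multiple of $(\eta\vee\eps)^q$.

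Let $\Delta=\Phi'(X')-\Phi'(X)$ and $M=-\int\Delta\,dX$. Put $k(z)=-\partial_v\kappa(0\pm,a-A_0)$, according to the sign of $z$. Then $k$ is bounded, and $|k(z)|\ge c$ for $z<0$. Proposition \ref{p:dens}(2) and Tanaka's formula give
\begin{align}
\dot\delta_t&=\dot h_t+\{k(X_t)+o_P(1)\}D_t+O(|\Delta_t|+|\delta_t|),\label{e:ddelta}\\
D_t&=D_0+M_t+\big[\Phi(X')-\Phi(X)\big]_0^t-\int_0^t\Phi'(X'_u)\,d\delta_u .\label{e:dD}
\end{align}
Moreover, $|\Delta|\le2g_{|\delta|}(X)$. On a time interval of length $O_P(w^2)$ we have $\sup_zL^z=O_P(w)$. So by \eqref{e:g} and the occupation times formula,
\begin{equation}\label{e:Delta}
\int|\Delta|\,dt=O_P(w)\sup|\delta| .
\end{equation}

\emph{The case $\eta<\eps$.} The step lasts $O_P(\eps)$. During it $\sup|\delta|=O_P(\eps)$, because $\dot\delta$ is bounded, and $\sup|D|=o_P(1)$. By \eqref{e:ddelta} and \eqref{e:Delta}, $\delta_{S_{n+1}}=\delta_0\pm8\eps+o_P(\eps)$. Hence $EV_{n+1}\ge(6^q-o(1))\eps^q$, while $V_n\le\eps^q$. This is the required inequality.

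\emph{The case $\eta\ge\eps$.} Fix $K$, and stop when $t=Kw^2$ or $|\delta|=K\eta$. By \eqref{e:g}, $\langle M\rangle=O_P(w\eta^{1+2\theta})$, so $\sup|M|=O_P(m)$. By \eqref{e:ddelta} and \eqref{e:Delta}, the total variation of $\delta$ is $O_P(w^2)\sup|D|+o_P(\eta)$. Inserting this in \eqref{e:dD} gives first $\sup|D|=O_P(m)$, and then $D=D_0+M+o_P(m)$. Since $mw^2=\alpha\eta$, we conclude that, uniformly up to the stopping time,
\begin{equation}\label{e:lin}
\delta_t=\delta_0+\int_0^tk(X_u)(D_0+M_u)\,du+o_P(\eta).
\end{equation}

We first study the motion up to $T$. Let $T'=T\wedge\inf\{t:|\delta_t-\delta_0|\ge\eta/2\}$. The Green function of $(-w,Hw)$ satisfies $G(z',z)\le2(w+|z|)$. So by \eqref{e:g},
\[
\sup_{z'}\int G(z',z)g_{2\eta}^2(z)\,dz\le(C_0+o(1))\,w\eta^{1+2\theta},
\]
where $C_0$ does not depend on $H$ or $\alpha$. Kac's moment formula and the Burkholder--Davis--Gundy inequality give, for small $\rho$,
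\begin{equation}\label{e:fourth}
E\sup_{t\le T'}|D_0+M_t|^4\le C_1m^4,
\end{equation}
where $C_1$ does not depend on $H$ or $\alpha$. We have $ET^2\le C_Hw^4$ and $|\delta_{T'}-\delta_0|\le\eta/2$. Hence \eqref{e:lin} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{e:small}
E|\delta_{T'}-\delta_0|\le(C_H\alpha+o(1))\eta,\qquad P(T'<T)\le2C_H\alpha+o(1).
\end{equation}

Let $J=(-\eta/4,0)$ if $\delta_0>0$, and $J=(0,\eta/4)$ if $\delta_0<0$. If $t\le T'$ and $X_t\in J$, then $X_t$ and $X_t'$ lie on opposite sides of $0$ and $|X'_t|\ge\eta/4$. Thus $|\Delta_t|\ge c\eta^\theta$. For $z\in J$ we have $G(0,z)\ge3w/4$ and $\sup_{z'}G(z',z)\le5w/2$. If $P(T'<T)\le1/10$, the strong Markov property at $T'$ therefore gives $E\int_0^{T'}\chf_J(X_t)dt\ge\eta w/8$. It follows that
\[
E(D_0+M_{T'})^2=D_0^2+E\langle M\rangle_{T'}\ge cm^2 .
\]
By \eqref{e:fourth} and the Paley--Zygmund inequality, $P(|D_0+M_{T'}|\ge c_0m)\ge c_0$. Here $c_0\in(0,1)$ does not depend on $H$ or $\alpha$, provided that $C_H\alpha$ and $\rho$ are small. Fix $H=4/c_0$, so that $P(X_T=Hw)\le c_0/4$. For small $\alpha$ and $\rho$, the event
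\[
\mathcal E=[\,T'=T,\ X_T=-w,\ |D_0+M_T|\ge c_0m\,]
\]
then has probability at least $c_0/2$.

Next consider the return to $0$. We have $S_{n+1}-T=X_T^2\xi$, with $\xi$ as in \eqref{e:stable} and independent of $\cG_T$. During the return $k(X)=k(X_T)$, and the expected local time of $X$ at $z$ is at most $2|z|$. By the third estimate in \eqref{e:g}, as long as $|X|\le Kw$ and $|\delta|\le K\eta$, the bracket of $M$ increases by $o_P(m^2)$. So on $[T'=T]$, \eqref{e:lin} becomes
\[
\delta_t=\delta_T+k(X_T)(D_0+M_T)(t-T)+o_P(\eta),\qquad T\le t\le S_{n+1},
\]
up to the stopping times involving $K$. The main term is $O_P(\eta)$, with a bound that does not depend on $K$. We may thus remove the stopping by letting $K\to\infty$. Hence, on $[T'=T]$,
\[
\delta_{S_{n+1}}=Y+o_P(\eta),\qquad Y=\delta_T+k(X_T)(D_0+M_T)X_T^2\,\xi .
\]

Apply \eqref{e:stable} conditionally on $\cG_T$, with $t=k(X_T)(D_0+M_T)X_T^2/\delta_T$. On $\mathcal E$ we have $|t|\ge c\alpha$, by \eqref{e:scales}. Using \eqref{e:small} we obtain
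\[
E[\,|Y|^q;T'=T\,]\ge\eta^q\{1+c\sqrt\alpha-C\alpha-o(1)\},
\]
where $c$ and $C$ do not depend on $\alpha$. Fix $\alpha$ so small that $3c_1:=c\sqrt\alpha-C\alpha>0$.

By \eqref{e:fourth}, the variables $\chf_{[T'=T]}|Y|/\eta$ have uniformly bounded moments of order $1/3>q$. So truncating $|Y|$ at $K\eta$, for a large fixed $K$, lowers the last expectation by at most $c_1\eta^q$. After this truncation, the error $o_P(\eta)$ and the change of measure cost $o(\eta^q)$. For $\rho$ small enough, $K\eta\le1$ and we conclude that
\[
EV_{n+1}\ge(1+c_1)\eta^q=V_n+c_1\eta^q .
\]
This proves Lemma \ref{l:step}, and with it Theorem \ref{t:nostrong}. \qed

\end{document}
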